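\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title[Lattice cubes and Newton-Okounkov bodies]
{Lattice cubes, approximation of semigroups and Newton-Okounkov bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaveh and Khovanskii that an
arbitrary semigroup in $\Z^n$ is approximated by its regularization. The
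proof makes no use of finitely generated subsemigroups or their conductors.
It rests on the fact that a semigroup generating $\Z^n$ contains a translate
of $\{-1,0,1\}^n$. The same cube gives Fujita approximation, in a uniform
form, by a direct count. We deduce the volume formula for the Hilbert
functions of semigroups and graded algebras, and the generalized Kushnirenko
theorem.
\end{abstract}

\maketitle

\noindent{\it Key words:} semigroup of integral points, Newton-Okounkov body,
Hilbert function, Fujita approximation, Kushnirenko theorem

\medskip
\noindent{\it AMS subject classification:} 20M14, 14C20, 13D40

\tableofcontents

\section*{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
\cite{KK}, on which the theory of Newton-Okounkov bodies is built. We first
state the theorem and discuss its earlier proofs. We then explain the present
argument and its consequences.

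Let $S\subset\Z^n$ be a semigroup. Write $G(S)$, $L(S)$ and $\Con(S)$ for the
group, the real vector space and the closed convex cone that it generates.
The {\it approximation theorem} \cite[Theorem 1.6]{KK} compares $S$ with its
{\it regularization} $G(S)\cap\Con(S)$.

\begin{THM}\label{A}
Let $K\subset\Con(S)$ be a closed cone whose non-zero points are interior
points of $\Con(S)$ in the space $L(S)$. Then all but finitely many points of
$K\cap G(S)$ belong to $S$.
\end{THM}

The standard proof starts from a theorem of Khovanskii
\cite[\S3, Proposition 3]{Kh}: a finitely generated semigroup contains a
translate of its regularization. We refer to this as the conductor theorem.
One exhausts $S$ by finitely generated subsemigroups and shows that one of
them generates $G(S)$ and has $K\setminus\{0\}$ inside its cone. One applies
the conductor theorem to this subsemigroup, and then checks that the
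translated cone still contains the distant points of $K$. This is the route
taken in \cite{KK}. The conductor theorem is used in the same way, for graded
semigroups, in \cite[Propositions 2.1 and 3.1]{LM}, in
\cite[Sections 2 and 4]{WN} and recently in \cite[Lemma 3.5]{Ito}; see
\cite{Bo} for a survey. Related results on arbitrary semigroups are obtained
in \cite[Section 2]{Ka} by triangulating polyhedral cones.

We avoid all of these steps. Suppose that $G(S)=\Z^n$. Then $S$ contains the
integral points of a cube of radius $1$ with some center $c$, and hence those
of the cube of radius $k$ with center $kc$. Any interior direction $u$ can be
written as
\[
u=\varepsilon c+\lambda s+(\text{an error of norm less than }\varepsilon),
\qquad s\in S,\quad \varepsilon,\lambda>0 .
\]
When this relation is scaled up, the cube grows faster than the error and
absorbs it. So two elements $c$ and $s$ take care of all the directions near
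$u$, and the compactness of the sphere finishes the proof. The complete
argument is in Section \ref{sec-approx}.

Some of the ingredients are familiar. Translating a finite subset of $G(S)$
into $S$ is also a step in the proof of the conductor theorem
\cite[Theorem 1.4]{KK}, where the subset consists of the lattice points in
the zonotope of a generating set. A translated unit simplex is used in
\cite[Lemma 2.2]{LM} to show that a semigroup of values generates the
lattice. Sequences with a limiting direction are used in \cite{WN,Ka}. The
splitting of $u$ is analogous to Kodaira's decomposition of a big divisor
into an ample and an effective part \cite[Section 2.2]{La}. Our observation
is that the multiples of one cube can replace the finitely generated theory.

The rest of the paper derives the principal consequences of Theorem \ref{A}.
Suppose that $S$ is divided into levels $S_k$ by a linear function, and let
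$\Delta(S)$ be its Newton-Okounkov body, of dimension $q$. In the next two
statements we assume that $\Delta(S)$ is bounded and that levels and volumes
are normalized by the lattice $G(S)$. The general statements are in Part I.

\begin{THM}\label{B}
The ratio $\#S_k/k^q$ tends to the volume of $\Delta(S)$.
\end{THM}

\begin{THM}\label{C}
Let $\ell*S_p$ be the sum of $\ell$ copies of $S_p$. As $p\to\infty$, the
ratio $\#(\ell*S_p)/(\ell p)^q$ tends to the volume of $\Delta(S)$, uniformly
in $\ell\geq1$.
\end{THM}

Theorem \ref{B} follows from Theorem \ref{A} by dominated convergence.
Theorem \ref{C}, the Fujita approximation theorem for semigroups, follows by
counting cubes in $S_p$ instead of points. In Part II we transfer both
theorems to graded algebras and obtain the generalized Kushnirenko theorem.

\begin{THM}\label{D}
Let $L$ be a non-zero finite dimensional space of rational functions on an
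irreducible complex variety of dimension $n$. Its self-intersection index is
$n!\Vol_n(\Delta(\overline{A_L}))$, where $\overline{A_L}$ is the integral
closure of the graded algebra generated by $L$.
\end{THM}

These four theorems are due to Kaveh and Khovanskii, except that they let
$\ell\to\infty$ first in Theorem \ref{C}. Under additional hypotheses,
Theorem \ref{B} and that form of Theorem \ref{C} were also proved in
\cite{LM}. No result of these papers is used below. The Brunn-Minkowski,
Hodge and Alexandrov-Fenchel inequalities of \cite{KK} are deduced there from
the volume formulas, and we do not revisit those deductions.

\section{Part I: Cubes in semigroups}

In this part we prove Theorems \ref{A}, \ref{B} and \ref{C}. A {\it
semigroup} is a non-empty subset $S\subset\Z^n$ closed under addition. Thus
$G(S)=S-S$, and $\Con(S)$ is the closure of the set of non-negative linear
combinations of elements of $S$. We write $\|x\|=\max_i|x_i|$, and $k*A$ for
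the sum $A+\dots+A$ of $k$ copies of a set $A$. Put $E_n=\{-1,0,1\}^n$.
Looking at one coordinate at a time, we see that
\begin{equation}\label{eq-cube}
k*E_n=\{z\in\Z^n \mid \|z\|\leq k\}\qquad(k\geq1).
\end{equation}

\subsection{Proof of the approximation theorem}\label{sec-approx}

This section contains the whole proof of the main theorem. The cone $\Con(S)$
may contain lines, and $K$ need not be convex.

\begin{Th}[Approximation theorem]\label{th-approx}
Let $S\subset\Z^n$ be a semigroup. Let $K$ be a closed cone with apex at the
origin such that $K\setminus\{0\}$ lies in the interior of $\Con(S)$ relative
to $L(S)$. Then there is $N>0$ such that $S$ contains every $x\in K\cap G(S)$
with $\|x\|>N$.
\end{Th}

The proof uses one lemma.

\begin{Lem}\label{lem-cube}
If $G(S)=\Z^n$, then there is $c\in S$ such that, for every integer $k\geq1$,
the semigroup $S$ contains all $z\in\Z^n$ with $\|z-kc\|\leq k$.
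\end{Lem}

\begin{proof}
Since $\Z^n=S-S$, for each $e\in E_n$ there is $b_e\in S$ with $b_e+e\in S$.
Let $c$ be the sum of all the $b_e$. Then $c+E_n\subset S$, and so
$kc+k*E_n\subset S$. Now use \eqref{eq-cube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-approx}]
Taking a basis of $G(S)$ as a basis of $L(S)$, we may assume that
$G(S)=\Z^n$. Let $c$ be as in the lemma. If the theorem fails, there are
integral points $x_j\in K\setminus S$ with $r_j=\|x_j\|\to\infty$. After
passing to a subsequence, $x_j/r_j$ tends to a point $u\in K\setminus\{0\}$.

As $u$ is an interior point, $u-\varepsilon c\in\Con(S)$ for some
$\varepsilon>0$. The points $\lambda s$, with $\lambda>0$ and $s\in S$, are
dense in $\Con(S)$, because they include all the combinations of elements of
$S$ with positive rational coefficients. Choose one of them with
\[
\|u-\lambda s-\varepsilon c\|<\varepsilon .
\]
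Put $k_j=\lceil\varepsilon r_j\rceil$ and $\ell_j=\lceil\lambda r_j\rceil$.
Then
\[
\frac{\|x_j-\ell_js-k_jc\|}{k_j}\longrightarrow
\frac{\|u-\lambda s-\varepsilon c\|}{\varepsilon}<1 .
\]
By the lemma, $x_j-\ell_js\in S$ for large $j$. Adding $\ell_js$ gives
$x_j\in S$, a contradiction.
\end{proof}

\begin{Rem}
The same computation gives a value of $N$ when $G(S)=\Z^n$. By compactness
there are $\varepsilon>0$ and a finite set $T\subset S$ such that, for every
$u\in K$ of norm $1$, the point $u-\varepsilon c$ is within $\varepsilon/2$
of some $\lambda s$ with $\lambda>0$ and $s\in T$. The two roundings cost at
most $\|c\|+\|s\|$, so one can take
$N=2(\|c\|+\max_{s\in T}\|s\|)/\varepsilon$. For a finitely generated
semigroup the conductor theorem also gives information near the boundary of
the cone. We neither need nor reprove that information.
\end{Rem}

\subsection{Growth of the Hilbert function}

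Here we write the number of points in a level as the integral of a step
function. Theorem \ref{th-approx} identifies the pointwise limit of these
functions.

\begin{Def}
An {\it admissible pair} consists of a semigroup $S\subset\Z^n$ and a
non-zero linear function $\pi:L(S)\to\R$ with $\pi(S)\subset\Z_{\geq0}$. It
is {\it strongly admissible} if $\Con(S)\cap\ker\pi=\{0\}$.
\end{Def}

In \cite{KK} such a pair is described by the rational half-space
$\{\pi\geq0\}$. We use the following notation:
\begin{itemize}
\item[-] $S_k=S\cap\pi^{-1}(k)$, so that $k\mapsto\#S_k$ is the {\it Hilbert
function}.
\item[-] $q=\dim L(S)-1$, and $m$ is the positive generator of $\pi(G(S))$.
\item[-] $G_0(S)=G(S)\cap\ker\pi$, and $\ind(S)$ is its index in
$\Z^n\cap\ker\pi$.
\item[-] $\Delta(S)=\Con(S)\cap\pi^{-1}(m)$ is the {\it Newton-Okounkov
convex set}.
\item[-] $\Vol_q$, or $d\mu$, is the Lebesgue measure on $\pi^{-1}(m)$ for
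which the lattice $\Z^n\cap\ker\pi$ has covolume $1$.
\end{itemize}
The cone $\Con(S)$ has interior points in $L(S)$ and $\pi$ is positive at
them, so $\dim\Delta(S)=q$. The set $\Delta(S)$ is bounded exactly when the
pair is strongly admissible. Indeed, translation by a vector of
$\Con(S)\cap\ker\pi$ maps $\Delta(S)$ into itself. Conversely, if
$x_j\in\Delta(S)$ tend to infinity, any limit point of $x_j/\|x_j\|$ lies in
$\Con(S)\cap\ker\pi$.

\begin{Th}\label{th-volume}
Let $(S,\pi)$ be an admissible pair.
\begin{enumerate}
\item We have
\[
\lim_{k\to\infty}\frac{\#S_{mk}}{k^q}
=\frac{\Vol_q(\Delta(S))}{\ind(S)}\in(0,\infty],
\]
and the limit is finite if and only if the pair is strongly admissible.
\item If the pair is strongly admissible and $f$ is a polynomial of degree
$d$ with top homogeneous component $f^{(d)}$, then
\[
\lim_{k\to\infty}\frac1{k^{q+d}}\sum_{x\in S_{mk}}f(x)
=\frac1{\ind(S)}\int_{\Delta(S)}f^{(d)}\,d\mu .
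\]
\end{enumerate}
\end{Th}

For the proof, complete a basis of $G_0(S)$ to a basis of $G(S)$ by a vector
of level $m$. In these coordinates
\[
G(S)=\Z^q\times\Z,\quad S_{mk}=\Gamma_k\times\{k\},\quad
\Delta(S)=D\times\{1\},\quad d\mu=\ind(S)\,dx .
\]
Here $D\subset\R^q$ is a closed convex set with non-empty interior, and
$\Gamma_k\subset kD\cap\Z^q$ for $k\geq1$.

\begin{Lem}\label{lem-pointwise}
Let $z_k\in\Z^q$ and $z_k/k\to x$. If $x$ is an interior point of $D$, then
$z_k\in\Gamma_k$ for all large $k$. If $x\notin D$, then $z_k\notin\Gamma_k$
for all large $k$.
\end{Lem}

\begin{proof}
In the first case take a closed ball $B$ centered at $x$ in the interior of
$D$. Theorem \ref{th-approx} applies to the cone over $B\times\{1\}$, which
contains $(z_k,k)$ for large $k$. In the second case $z_k/k\notin D$ for
large $k$, since $D$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-volume}]
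For $x\in\R^q$ let $\chi_k(x)=1$ if $\lfloor kx\rfloor\in\Gamma_k$, and
$\chi_k(x)=0$ otherwise. The integer part is taken in each coordinate. Then
\[
\int\chi_k\,dx=\frac{\#\Gamma_k}{k^q}.
\]
By Lemma \ref{lem-pointwise}, $\chi_k$ tends to the characteristic function
of $D$ outside the boundary of $D$. This boundary has measure zero since $D$
is convex.

If $D$ is unbounded, its volume is infinite, because it is convex and has
interior points. Fatou's lemma then gives $\int\chi_k\,dx\to\infty$. If $D$
is bounded, all the $\chi_k$ vanish at distance more than $1$ from $D$, and
dominated convergence applies. This proves (1). For (2), write $f$ in the new
coordinates and apply dominated convergence to
\[
\frac1{k^{q+d}}\sum_{z\in\Gamma_k}f(z,k)
=\int\chi_k(x)\,\frac{f(\lfloor kx\rfloor,k)}{k^d}\,dx .
\]
The fraction under the integral tends to $f^{(d)}(x,1)$ uniformly on bounded
sets.
\end{proof}

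\subsection{Fujita approximation by counting cubes}

We now compare $S$ with the semigroup $\widehat S_{mp}$ generated by a single
level $S_{mp}$. Its points of level $\ell mp$ form the set $\ell*S_{mp}$.

\begin{Th}\label{th-fujita}
Let $(S,\pi)$ be strongly admissible and put $V=\Vol_q(\Delta(S))/\ind(S)$.
\begin{enumerate}
\item As $p\to\infty$, the ratio $\#(\ell*S_{mp})/(\ell p)^q$ tends to $V$
uniformly in $\ell\geq1$.
\item For large $p$ we have $G_0(\widehat S_{mp})=G_0(S)$. Hence
$\dim\Delta(\widehat S_{mp})=q$ and $\ind(\widehat S_{mp})=\ind(S)$.
\item For large $p$ the limit
$\varphi(mp)=\lim_{\ell\to\infty}\#(\ell*S_{mp})/\ell^q$ exists, and
$\varphi(mp)/p^q\to V$.
\end{enumerate}
\end{Th}

\begin{proof}
Keep the coordinates above and put
$\Gamma_p^\circ=\{z\in\Z^q\mid z+E_q\subset\Gamma_p\}$. Apply Lemma
\ref{lem-pointwise} to the finitely many sequences $\lfloor px\rfloor+e$,
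$e\in E_q$. It shows that the characteristic function of
$\{x\mid\lfloor px\rfloor\in\Gamma_p^\circ\}$ tends almost everywhere to that
of $D$. This function is at most $\chi_p$, so dominated convergence gives
$\#\Gamma_p^\circ/p^q\to V$.

If $z\in\Gamma_p^\circ$, then by \eqref{eq-cube} the set $\ell*\Gamma_p$
contains $\ell z+\{0,\dots,\ell-1\}^q$. These cubes are disjoint for distinct
$z$. Also $\ell*\Gamma_p\subset\Gamma_{\ell p}$. Therefore
\[
\frac{\#\Gamma_p^\circ}{p^q}\leq\frac{\#(\ell*\Gamma_p)}{(\ell p)^q}
\leq\frac{\#\Gamma_{\ell p}}{(\ell p)^q},
\]
which proves (1). Since $V>0$, for large $p$ the set $\Gamma_p$ contains a
translate of $E_q$, so its differences generate $\Z^q$. This proves (2). The
limit in (3) exists by (2) and Theorem \ref{th-volume} applied to
$\widehat S_{mp}$, and the last claim follows from (1).
\end{proof}

\section{Part II: Graded algebras and the self-intersection index}

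In this part we pass from semigroups to algebras by means of a valuation. The
method is that of \cite{Ok,KK,LM}. We include the proofs to show that Part I
supplies all the information about semigroups that is needed.

\subsection{Algebras of almost integral type}

Let $F$ be a field of transcendence degree $n$ over a field $\kk$. Fix a
total order on $\Z^n$ compatible with addition, and a surjective valuation
$v:F\setminus\{0\}\to\Z^n$ which is trivial on $\kk$. As in \cite{KK}, we
assume that $v$ has {\it one-dimensional leaves}: if $v(f)=v(g)$, then for
some $\lambda\in\kk$ the element $f-\lambda g$ is zero or has a larger value.
For a finite dimensional subspace $W\subset F$ we then have
\begin{equation}\label{eq-dim}
\dim W=\#v(W\setminus\{0\}),
\end{equation}
because the subspaces $\{f\in W\mid f=0\text{ or }v(f)\geq\alpha\}$, for
$\alpha\in v(W\setminus\{0\})$, form a complete flag in $W$.

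For a non-zero finite dimensional subspace $L\subset F$, let $L^k$ be the
span of the products of $k$ elements of $L$, and put
$A_L=\bigoplus_{k\geq0}L^kt^k\subset F[t]$. A graded subalgebra
$A=\bigoplus_{k\geq0}L_kt^k$ of $F[t]$ is of {\it almost integral type} if it
lies in some $A_L$. We assume that $L_k\neq0$ for some $k>0$. The semigroup
\[
S(A)=\{(v(f),k)\mid k\geq0,\ 0\neq f\in L_k\}\subset\Z^n\times\Z
\]
and the last coordinate form an admissible pair. We denote its invariants by
$q$, $m$, $\ind(A)$ and $\Delta(A)$. Let $\widehat A_{mp}$ be the subalgebra
generated by $L_{mp}t^{mp}$.

\begin{Th}\label{th-algebra}
Let $A$ be of almost integral type and put $V=\Vol_q(\Delta(A))/\ind(A)$.
\begin{enumerate}
\item The set $\Delta(A)$ is a convex body of dimension $q\leq n$, and
$\dim L_{mk}/k^q\to V$.
\item As $p\to\infty$, the ratio $\dim(L_{mp})^\ell/(\ell p)^q$ tends to $V$
uniformly in $\ell\geq1$.
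\item For large $p$ we have $\dim\Delta(\widehat A_{mp})=q$ and
$\ind(\widehat A_{mp})=\ind(A)$, and the limit
$\varphi(mp)=\lim_{\ell\to\infty}\dim(L_{mp})^\ell/\ell^q$ exists. Moreover
$\varphi(mp)/p^q\to V$.
\end{enumerate}
\end{Th}

The boundedness of $\Delta(A)$ comes from a standard estimate.

\begin{Lem}\label{lem-growth}
For any finite dimensional subspace $L\subset F$ we have $\dim L^k=O(k^n)$.
\end{Lem}

\begin{proof}
Let $x=(x_1,\dots,x_r)$, $r\leq n$, be a transcendence basis of the field
$\kk(L)$, and let $b_1=1,b_2,\dots,b_N$ be a basis of $\kk(L)$ over $\kk(x)$.
Let $P_e\subset\kk[x]$ be the space of polynomials of degree at most $e$.
Clearing denominators, we find $e$ and a non-zero $g\in\kk[x]$ with
$gLb_i\subset\sum_jP_eb_j$ for all $i$. By induction
$g^kL^k\subset\sum_jP_{ek}b_j$, so $\dim L^k\leq N(ek+1)^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-algebra}]
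Choose $L$ with $A\subset A_L$. Enlarge it so that it contains $1$ and
elements whose values form a basis of $\Z^n$. Then $S(A_L)$ generates
$\Z^{n+1}$. By \eqref{eq-dim}, Lemma \ref{lem-growth} and Theorem
\ref{th-volume}(1), it is strongly admissible. Hence so is its subsemigroup
$S=S(A)$. Now (1) follows from \eqref{eq-dim} and Theorem \ref{th-volume}(1).

Next, we have
\[
\widehat S_{mp}\subset S(\widehat A_{mp})\subset S .
\]
Counting the points of level $\ell mp$ gives
$\#(\ell*S_{mp})\leq\dim(L_{mp})^\ell\leq\#S_{\ell mp}$, so (2) follows from
(1) and Theorem \ref{th-fujita}(1). By Theorem \ref{th-fujita}(2), the three
semigroups have the same group $G_0$ for large $p$. This gives the two
equalities in (3). The limit $\varphi(mp)$ exists by (1) applied to
$\widehat A_{mp}$, and the last claim follows from (2).
\end{proof}

\subsection{The generalized Kushnirenko theorem}

In this last section $X$ is an irreducible complex variety of dimension
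$n\geq1$ and $F=\CC(X)$. Let $L\subset F$ be a non-zero finite dimensional
subspace. Let $U$ be the set of smooth points of $X$ at which all the
functions in $L$ are regular and not all of them vanish. The {\it
self-intersection index} $[L,\dots,L]$ is the number of common zeros in $U$
of $n$ general elements of $L$.

Evaluation defines a morphism $\Phi:U\to\PP(L^*)$. The closure $Y$ of its
image has homogeneous coordinate ring $A_L$. Let $\overline{A_L}$ be the
integral closure of $A_L$ in $F(t)$. We use two classical facts.
\begin{itemize}
\item[-] (Noether) The ring $\overline{A_L}$ is a graded subalgebra of $F[t]$
and a finite $A_L$-module \cite[Corollary 13.13 and Exercise 4.21]{Ei}.
\item[-] (Hilbert-Serre) If $r=\dim Y$ and $M$ is a finite graded
$A_L$-module of rank $\rho$, then
$\dim M_k=\rho\deg(Y)\,k^r/r!+o(k^r)$ \cite[Section I.7]{Ha}.
\end{itemize}
By the first fact, $\overline{A_L}$ is generated over $\CC$ by finitely many
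elements $f_it^{d_i}$ with $d_i\geq1$. So it lies in $A_{L'}$, where $L'$ is
spanned by $1$ and the $f_i$, and it is of almost integral type. Since
$L\neq0$, it has $m=1$.

\begin{Th}
We have $[L,\dots,L]=n!\Vol_n(\Delta(\overline{A_L}))$.
\end{Th}

\begin{proof}
Put $B=\overline{A_L}$. The left side counts the points of
$\Phi^{-1}(\Lambda)$, where $\Lambda$ is the intersection of $n$ general
hyperplanes. If $\dim Y<n$, then $\Lambda$ misses $Y$. In this case
$\dim B_k=o(k^n)$, so $\dim\Delta(B)<n$ by Theorem \ref{th-algebra}(1), and
both sides vanish.

Suppose that $\dim Y=n$ and put $d=[F:\CC(Y)]$. Over a dense open subset of
$Y$ every fiber of $\Phi$ has $d$ points. A general $\Lambda$ meets $Y$ in
$\deg Y$ points, all in this subset. Thus $[L,\dots,L]=d\deg Y$.

For any non-zero $f_0\in L$, the field of fractions of $A_L$ is
$\CC(Y)(f_0t)$, and $F(t)$ has degree $d$ over it. Hence every element of
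$F(t)$ has the form $b/a$ with $b\in B$ and $0\neq a\in A_L$. In particular
$B$ has rank $d$. Write a non-zero $f\in F$ in this form and compare the
terms of top degree in $b=fa$. This shows that $(v(f),0)\in G(S(B))$. As $v$
is surjective, we get $q=n$ and $\ind(B)=1$. Theorem \ref{th-algebra}(1) and
the Hilbert-Serre theorem now give
\[
n!\Vol_n(\Delta(B))=n!\lim_{k\to\infty}\frac{\dim B_k}{k^n}=d\deg Y .
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Boucksom14]{Bo} Boucksom, S. {\it Corps d'Okounkov (d'apr\`es
Okounkov, Lazarsfeld-Musta\c{t}\u{a} et Kaveh-Khovanskii)}. S\'eminaire
Bourbaki, Exp. 1059. Ast\'erisque 361 (2014), 1--41.

\bibitem[Eisenbud95]{Ei} Eisenbud, D. {\it Commutative algebra with a view
toward algebraic geometry}. Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Hartshorne77]{Ha} Hartshorne, R. {\it Algebraic geometry}. Graduate
Texts in Mathematics 52, Springer, 1977.

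\bibitem[Ito26]{Ito} Ito, A. {\it Nagata's conjecture and multipoint Seshadri
constants via Newton-Okounkov bodies}. arXiv:2612.12634.

\bibitem[Kaveh-Khovanskii12]{KK} Kaveh, K.; Khovanskii, A. G. {\it
Newton-Okounkov bodies, semigroups of integral points, graded algebras and
intersection theory}. Ann. of Math. 176 (2012), 925--978. arXiv:0904.3350.

\bibitem[Kazakevicius20]{Ka} Kazakevi\v{c}ius, V. {\it An ergodic theorem for
subadditive random functions on vector semigroups}. arXiv:2009.03056.

\bibitem[Khovanskii92]{Kh} Khovanskii, A. G. {\it Newton polyhedron, Hilbert
polynomial and sums of finite sets}. Funct. Anal. Appl. 26 (1992), 276--281.

\bibitem[Lazarsfeld04]{La} Lazarsfeld, R. {\it Positivity in algebraic
geometry I}. Springer, 2004.

\bibitem[Lazarsfeld-Mustata09]{LM} Lazarsfeld, R.; Musta\c{t}\u{a}, M. {\it
Convex bodies associated to linear series}. Ann. Sci. \'Ec. Norm. Sup\'er. 42
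(2009), 783--835.

\bibitem[Okounkov96]{Ok} Okounkov, A. {\it Brunn-Minkowski inequality for
multiplicities}. Invent. Math. 125 (1996), 405--411.

\bibitem[WittNystrom14]{WN} Witt Nystr\"om, D. {\it Transforming metrics on a
line bundle to the Okounkov body}. Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014),
1111--1161. arXiv:0903.5167.

\end{thebibliography}
\end{document}
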